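\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\DD}{\mathscr D}
\newcommand{\TT}{\mathscr T}
\newcommand{\II}{\mathscr I}
\newcommand{\BB}{\mathscr B}
\newcommand{\EE}{\mathscr E}
\newcommand{\OO}{\mathscr O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sT}{\mathsf T}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\e}{\epsilon}
\newcommand{\str}{\operatorname{Tr}_{\mathrm s}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

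\begin{document}

\title[Scattering matrix and torsion forms]{The scattering matrix of a superconnection and the adiabatic limit of analytic torsion forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Puchol, Zhang and Zhu computed the gluing defect of the Ray--Singer torsion along a neck of length $2R$, with an error $\OO(R^{-1+\nu})$. We compute the defect of the Bismut--Lott torsion forms of any fibration with a product neck, as a differential form, with an exponentially small error. The formula involves only a finite dimensional scattering matrix attached to the superconnection. It gives a complete expansion $\chi'\log R+\sum_i\BB_iR^{-i}$. We express $\BB_0$, modulo exact forms, by the torsion form of a finite dimensional complex, and we show that the term $R^{-1}$ occurs in every even degree. No acyclicity or unitarity is assumed.
\end{abstract}

\maketitle
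\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $Z$ be a closed Riemannian manifold carrying a flat complex vector bundle $F$ with a Hermitian metric, and let $Y$ be a hypersurface dividing $Z$ into $Z_1$ and $Z_2$. The gluing formula for the Ray--Singer torsion, due in general to Br\"uning and Ma \cite{BM}, compares the torsion of $Z$ with those of the two pieces. Puchol, Zhang and Zhu \cite{PZZ} approached it by inserting a cylinder of length $2R$ along $Y$. Using the scattering theory of M\"uller \cite{Mu} and Park--Wojciechowski \cite{PW}, they determined the difference of the three torsions as $R\to\infty$, up to $\OO(R^{-1+\nu})$ for any $\nu>0$.

For a fibration, the logarithm of the Ray--Singer torsion is the component of degree zero of the torsion form of Bismut and Lott \cite{BL}, which Zhu \cite{Z1} extended to fibres with boundary. Zhu \cite{Z2} studied the same limit for torsion forms when $H^\bullet(Y,F)=0$. Without that hypothesis, infinitely many eigenvalues tend to zero. The gluing formula for torsion forms, which holds modulo exact forms, was proved in \cite{PZZ2} by coupling the stretching with a Witten deformation; see also \cite{Z3,Yan}. The introduction of \cite{PZZ2} names the missing description of the undeformed limit as the obstacle to extending \cite{PZZ} to families. So \cite{So} considered torsion forms under the closely related analytic surgery (compare \cite{Ha}). He found a logarithmic term, and a constant term containing a contribution of the reduced normal operator.

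We extend the main theorem of \cite{PZZ} to torsion forms of all degrees, at the level of differential forms, and we replace its error term by an exponentially small one. The shape of the first two terms of our expansion is anticipated in \cite{So}. To our knowledge, the formula with exponential remainder, the formulas for all the coefficients, and the evaluation of the constant term in positive degree are new.

We turn to precise statements. Let $M\to S$ be a smooth fibration with closed fibre $Z$ of dimension $n$, and let $F$ be a flat complex vector bundle on $M$. Let $\mathcal Y\subset M$ be a hypersurface, fibred over $S$ with fibre $Y$, which divides $M$ into fibrations with fibres $Z_1$ and $Z_2$. Fix a horizontal distribution, a fibrewise Riemannian metric and a Hermitian metric on $F$. We assume that they are products on a fibred collar $(-1,1)\times\mathcal Y$, whose coordinate $u$ is $\leqslant0$ on $Z_1$.

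For $R\geqslant1$, attaching a cylinder of length $R$ to $Z_j$ gives $Z_{j,R}$, and $Z_R=Z_{1,R}\cup_YZ_{2,R}$. On the attached cylinder, $v$ denotes the distance to $Z_j$. We study the even form
\begin{equation}
\DD_R=\TT(Z_R)-\TT_{\rm rel}(Z_{1,R})-\TT_{\rm abs}(Z_{2,R})\in\Omega^\bullet(S),
\end{equation}
where $\TT$ is the analytic torsion form with the indicated boundary condition.

The fibrewise cohomology $\HH=H^\bullet(Y,F)$ is a graded flat bundle on $S$. We identify it with the bundle of harmonic forms, give it the $L^2$-metric $h$, and put $\omega_\HH=h^{-1}\nabla h$. The image $L_j$ of $H^\bullet(Z_j,F)\to\HH$ is a flat subbundle. For a space $E$ of forms on $Y$, write $E[du]=E\oplus du\wedge E$. Let $\eta$ act by $1$ on the first summand and by $-1$ on the second, and let $\hat c_1=-\hat c_2=du\wedge{}+i_{\partial/\partial u}$. Let $P_j$ be the orthogonal projection of $\HH[du]$ onto $\LL_j=L_j\oplus du\wedge L_j^\perp$. Set
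\[
C_j=2P_j-1,\qquad C_{12}=C_2C_1,\qquad C_{j,\bd}=(-1)^j\eta\,C_j .
\]
With a superscript $p$ for the restriction to $p$-forms, set
\begin{align*}
\chi'&=\sum_p(-1)^pp\,\big(\dim H^p(Z,F)-\dim H^p(Z_1,Y,F)-\dim H^p(Z_2,F)\big),\\
\chi'(C_{12})&=\sum_p(-1)^pp\,\dim\Ker(1-C^p_{12}).
\end{align*}
In this notation, \cite[Theorem 0.1]{PZZ} says that if $S$ is a point, then
\begin{equation}\label{old}
\begin{split}
2\DD_R={}&2\chi'\log R+\big(\chi(Y)\rk F+\chi'(C_{12})\big)\log2\\
&+\sum_p\frac p2(-1)^p\log{\det}^*\Big(\frac{2-C_{12}^p-(C^p_{12})^{-1}}4\Big)+\OO(R^{-1+\nu}).
\end{split}
\end{equation}

We now describe the scattering matrix that is needed for families. The adjoint of the flat superconnection $d^M$ of \cite{BL} is $d^M+V+\omega+\varkappa$. Here $V=d^{F,*}-d^F$ acts along the fibres, and $\omega$, $\varkappa$ are a $1$-form and a $2$-form on $S$ with values in bundle endomorphisms. Let $N$ be the fibrewise number operator. Let $\e$ be an even variable with $\e^2=0$, and let $\mathcal A=\Lambda^\bullet(T^*S)\otimes\C[\e]$. Set
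\begin{equation}
X_\lambda=V+\lambda\omega+\lambda^2\varkappa,\qquad A_\lambda=\lambda^2(1+\e N)-X_\lambda^2 .
\end{equation}
On a cylinder, $A_\lambda=-\partial_v^2+A^Y_\lambda$. The generalized eigenspace of $A_\lambda^Y$ for the eigenvalue $\lambda^2$ is canonically isomorphic to $\mathcal A\,\widehat\otimes\,\HH[du]$. There $A^Y_\lambda$ acts as $\lambda^2q(\lambda)^2$, with $q(\lambda)$ unipotent. For $\lambda>0$ and $\phi$ in this space, there is a unique solution of $A_\lambda s=0$ on $Z_{j,\infty}$ such that $s-e^{\lambda vq}\phi$ is square integrable on the cylinder. Its component in the generalized eigenspace has the form
\[
e^{\lambda vq(\lambda)}\phi+e^{-\lambda vq(\lambda)}\,\cC_j(\lambda)\phi .
\]
We call $\cC_j(\lambda)$ the scattering matrix of the superconnection. Both $q$ and $\cC_j$ extend holomorphically to $\lambda=0$; see \S\ref{s2}.

For an invertible even operator $B$ with $B-1$ of trace class, let $\ell(B)=\str[B^{-1}\partial_\e B]_{\e=0}$. Define
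\begin{align}
\Upsilon(\rho_1,\rho_2)&=\ell(1-\rho_2\rho_1)-\ell(1+\eta\rho_1)-\ell(1-\eta\rho_2),\label{Ups}\\
\Phi(\mu,\lambda)&=\Upsilon\big(e^{-2\mu q(\lambda)}\cC_1(\lambda),\,e^{-2\mu q(\lambda)}\cC_2(\lambda)\big).\label{Phi}
\end{align}
For a function $g$ with values in even forms, meromorphic at $0$ and rapidly decreasing at $+\infty$, put
\begin{equation}
\II[g]=-\sum_{k\geqslant0}\frac{2k+1}{k!\,(8\pi\sqrt{-1})^k}\ \mathrm{f.p.}\!\int_0^\infty g(\lambda)^{[2k]}\,\frac{d\lambda}\lambda .
\end{equation}
The finite part f.p.\ is the constant term in the expansion of $\int_x^\infty$ as $x\to0$. Let $\delta_Y^2$ be the least positive eigenvalue of the Hodge Laplacian of $Y$, with $\delta_Y=\infty$ if $n=1$.

\begin{thm}\label{A}
Let $K\subset S$ be compact and let $0<a<2\min_K\delta_Y$. As $R\to\infty$,
\begin{equation}\label{A1}
\DD_R=\II\big[\lambda\mapsto\Phi(R\lambda,\lambda)\big]+\OO(e^{-aR}).
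\end{equation}
Moreover, for every $m\geqslant1$,
\begin{equation}\label{A2}
\DD_R=\chi'\log R+\sum_{i=0}^{m-1}\frac{\BB_i}{R^i}+\OO(R^{-m}),\qquad
\BB_i=\frac1{i!}\,\II\big[\mu\mapsto\mu^i\,\partial_\lambda^i\Phi(\mu,0)\big].
\end{equation}
Both are identities of differential forms, valid in every $\mathscr C^l$-norm on $K$.
\end{thm}

In particular, the components of positive degree converge, and their expansions contain no logarithm. To describe the limit, consider the exact sequence of flat bundles
\begin{equation}\label{complex}
\EE^p:\quad0\to L_1^p\cap L_2^p\to L_2^p\to\HH^p/L_1^p\to\HH^p/(L_1^p+L_2^p)\to0,
\end{equation}
placed in degrees $1,\dots,4$, with the metrics induced by $h$. Let $\TT(\EE^p)$ be its torsion form \cite[Def.~2.20]{BL}.

\begin{thm}\label{B}
We have $q(0)=(1+\e N-\omega_\HH^2)^{1/2}$ and
\begin{equation}\label{B1}
\cC_j(0)=2\big(P_j(q(0)+\hat c_j\omega_\HH)P_j\big)^{-1}P_j\,q(0)-1,
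\end{equation}
where the inverse is taken on $\LL_j$. Thus the form $\BB_0$ depends only on $(\HH,\nabla,h,L_1,L_2)$. Modulo exact forms,
\begin{equation}\label{B2}
\BB_0\equiv\sum_p(-1)^p\,\TT(\EE^p)+\frac12\big(\chi(Y)\rk F+\chi'(C_{12})\big)\log2 .
\end{equation}
\end{thm}

When $S$ is a point, the integral in \eqref{A1} can be evaluated, and each degree can be treated separately. Let $C_j(\lambda)$ be $\cC_j(\lambda)$ at $\e=0$. Then $C_j(0)=C_j$, and $\sT_j=-C_j(0)C_j'(0)$ is the time delay at zero energy, studied by M\"uller and Strohmaier \cite{MS}. Let $\sT_{12}^p$ be the orthogonal compression of $\sT_1+\sT_2$ to $\Ker(1-C^p_{12})$, and let $\sT^p_{j,\bd}$ be that of $\sT_j$ to $\Ker(1-C^p_{j,\bd})$.

\begin{thm}\label{Cthm}
Let $S$ be a point. For every $p$ and every $a<2\delta_Y$,
\begin{equation}\label{C1}
\frac{\det^*\Delta^p_{Z_R}}{\det^*\Delta^p_{Z_{1,R}}\det^*\Delta^p_{Z_{2,R}}}
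=\frac{\det^*(1-C^p_{12})\det(4R+\sT^p_{12})\,\big(1+\OO(e^{-aR})\big)}{\prod_{j=1}^2\det^*(1-C^p_{j,\bd})\det(2R+\sT^p_{j,\bd})}.
\end{equation}
Hence the error term in \eqref{old} equals
\[
\sum_p(-1)^pp\,\log\frac{\det(1+\sT^p_{12}/4R)}{\det(1+\sT^p_{1,\bd}/2R)\det(1+\sT^p_{2,\bd}/2R)}+\OO(e^{-aR}).
\]
\end{thm}

These rates are optimal in the following sense.

\begin{prop}\label{sharp}
For every $k\geqslant0$ there is a fibration with $d\BB_1^{[2k]}\neq0$. So the rate $R^{-1}$ of the convergence of $\DD_R-\chi'\log R$ cannot be improved in any even degree, even modulo exact forms. In general \eqref{C1} fails for $a>2\delta_Y$.
\end{prop}

By \cite{PZZ2} and \cite[Theorem 0.2]{Z3}, the form $\DD_R-\frac12\chi(Y)\rk F\log2$ agrees modulo exact forms with the torsion form of the Mayer--Vietoris sequence. Theorems \ref{A} and \ref{B} therefore also extend \cite[Theorem 0.2]{PZZ} to families, modulo exact forms. Our proofs do not use the gluing formula.

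Unlike \cite{PZZ}, we do not follow individual eigenvalues. We write $\DD_R$ as an integral of a resolvent trace, and we compute this trace exactly in terms of reflection operators (Theorem \ref{trace}). For determinants, such reductions to the hypersurface go back to Burghelea, Friedlander and Kappeler \cite{BFK}, and they were applied to adiabatic limits in \cite{Lee,MM}. Our formula is also modelled on the relative trace formulas for Casimir energies; see \cite{HSW}. The variable $\e$ is needed because $N$ does not commute with $X_\lambda^2$. Formula \eqref{B1} describes a family version of the one-dimensional model of \cite[\S4.1]{PZZ}.

Here is the plan. Section \ref{s1} reduces $\DD_R$ to a resolvent trace. Section \ref{s2} constructs the scattering matrix and proves \eqref{B1}. Section \ref{s3} contains the trace formula. Theorems \ref{A} and \ref{Cthm} are proved in Section \ref{s4}, and \eqref{B2} and Proposition \ref{sharp} in Section \ref{s5}.

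\medskip
\noindent\textbf{Notations.}
We write $\Delta=-V^2$. The symbol $\det^*$ is the product of the non-zero eigenvalues, zeta regularized for a Laplacian. The component of degree $k$ of a form $\alpha$ on $S$ is $\alpha^{[k]}$, and $\psi_\lambda$ multiplies it by $\lambda^k$. A dot stands for $\partial_\e$, and $H^s$ is a Sobolev space.

\section{Torsion forms and resolvent traces}\label{s1}

We fix conventions in \S\ref{s11} and describe the boundary conditions in \S\ref{s12}. In \S\ref{s13} we rewrite $\DD_R$.

\subsection{Operators with coefficients in $\mathcal A$}\label{s11}

Theorem \ref{A} is local on $S$. We work on a small open set, over which we trivialize all the data compatibly with the collar. As $\delta_Y$ is continuous, we may fix $\delta$ with $a/2<\delta<\inf\delta_Y$ there. Estimates are uniform on this set. They hold also for derivatives of any fixed order along $S$, because our operators are built from inverses of smooth families and $\partial(B^{-1})=-B^{-1}(\partial B)B^{-1}$. The constants $C$ and $m$ may change from line to line.

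Operators have coefficients in $\mathcal A$, and tensor products are graded. The \emph{reduction} $B^\circ$ of $B$ is obtained by setting $\e$ and all forms of positive degree equal to zero. These generate a nilpotent ideal. Hence $B$ is invertible exactly when $B^\circ$ is, and $B^{-1}$ is then a finite Neumann series. Cyclicity of the supertrace gives
\begin{equation}\label{ell}
\ell(BB')=\ell(B)+\ell(B'),\qquad\ell(UBU^{-1})=\pm\ell(B),
\end{equation}
with the sign $+$ for even $U$ and $-$ for odd $U$. If $\kappa$ has small trace norm, then $\ell(1-\kappa)=-\partial_\e\sum_{i\geqslant1}\str[\kappa^i]/i$.

Consider $X_\lambda$ on a compact fibre, closed or with absolute or relative boundary condition. Let $P$ be the orthogonal projection onto $\Ker V$, and let $\widehat\Pi$ be the spectral projection of $X_\lambda$ at $0$. Then $\widehat\Pi$ is polynomial in $\lambda$ and $\widehat\Pi=P+\OO(\lambda)$. Since $\widehat\Pi V\widehat\Pi=(\widehat\Pi-P)V(\widehat\Pi-P)$,
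\begin{equation}\label{ker}
X_\lambda\widehat\Pi=\lambda P\omega P+\OO(\lambda^2).
\end{equation}
The form $P\omega P$ preserves the fibrewise degree. For the fibre $Y$ it equals $\omega_\HH$ \cite[Prop.~3.14]{BL}.

\subsection{Two boundary conditions}\label{s12}

Put $\widehat Z=Z_1\sqcup Z_2$, $\widehat Z_R=Z_{1,R}\sqcup Z_{2,R}$ and $\widehat Y=Y\sqcup Y$. A section over $\widehat Y$ is a pair of elements of $\Omega^\bullet(Y,F)[du]$. On the $j$-th cylinder,
\begin{equation}\label{prod}
X_\lambda=-\hat c_j\partial_v+X^Y_\lambda ,
\end{equation}
where $X_\lambda^Y$ is the operator of $\mathcal Y\to S$. It anticommutes with $\hat c_j$ and commutes with $\eta$. Consider the two anticommuting involutions
\[
\sigma_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_1=\begin{pmatrix}-\eta&0\\0&\eta\end{pmatrix},
\]
which commute with $N$ and $X^Y_\lambda$. Let $\Box_i$ be $-X_1^2$ on $\widehat Z_R$ with the boundary condition
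\begin{equation}\label{bc}
(1-\sigma_i)s=0,\qquad(1+\sigma_i)\partial_vs=0\qquad\text{at }v=R .
\end{equation}
Then $\Box_0$ is the operator of the closed fibre $Z_R$. The operator $\Box_1$ carries the relative condition on $Z_{1,R}$ and the absolute condition on $Z_{2,R}$.

There is $\alpha>0$ such that
\begin{equation}\label{gap}
\Box_0^\circ\text{ and }\Box_1^\circ\text{ have no eigenvalue in }(0,\alpha^2R^{-2}).
\end{equation}
This is proved in \cite[\S\S3.4, 3.5]{PZZ}. The following argument, in the manner of \cite{Do}, shows that $\alpha$ is locally uniform on $S$. The least positive eigenvalue is the best constant $c_R$ in
\[
\|d^Fs\|^2\geqslant c_R\inf_{d^Fs'=0}\|s-s'\|^2 ,
\]
where $s$ runs over a domain of $d^F$ that does not depend on the metric. Stretch a cylinder of length $1$ to length $R$ by a map with derivative in $[1,2R]$. Squared norms change by factors in $[(2R)^{-1},2R]$, so $c_R\geqslant c_1/4R^2$. Finally, $c_1$ is continuous on $S$, because the kernels have constant rank.

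\subsection{The defect as an integral of a resolvent trace}\label{s13}

For $\tau,\lambda>0$ set
\begin{equation}
\Theta_R(\tau)=\str\big[N(e^{-\tau\Box_0}-e^{-\tau\Box_1})\big],\qquad
\xi_R(\lambda)=\lambda^2\psi_\lambda\int_0^\infty e^{-\tau\lambda^2}\Theta_R(\tau)\,d\tau .
\end{equation}
The operators $\Box_0$ and $\Box_1$ agree in the interior. Near the boundary they are conjugate by $(\sigma_0+\sigma_1)/\sqrt2$, which commutes with $N$. Heat coefficients are local, so $\Theta_R(\tau)=\OO(\tau^\infty)$ as $\tau\to0$.

\begin{prop}\label{red}
The function $\xi_R$ extends holomorphically to $|\lambda|<\alpha/R$, with $\xi_R(0)=\chi'$. Moreover $\DD_R=\II[\xi_R]$.
\end{prop}

\begin{proof}
By \eqref{gap}, $\Theta_R(\tau)=p_R(\tau)+\OO(e^{-c\tau})$ for each $c<\alpha^2R^{-2}$, where the polynomial $p_R$ comes from the generalized kernels. The remainder contributes to $\xi_R$ a function that is holomorphic in the disc and vanishes at $0$. Each generalized kernel contributes
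\[
\pm\str\big[N(1-\lambda^{-2}X_\lambda^2)^{-1}\widehat\Pi\big].
\]
By \eqref{ker}, this is a polynomial in $\lambda$ with constant term $\pm\str[N(1-(P\omega P)^2)^{-1}P]$. A positive even power of a matrix of $1$-forms has trace zero. This proves the first assertion. The monomial $\tau^i$ in $p_R^{[2k]}$ contributes $i!\,\lambda^{2k-2i}$, so we also get $p_R^{[0]}=\chi'$ and $\deg p_R^{[2k]}<k$ for $k>0$.

Let $f(x)=xe^{x^2}$ and $D_t=\frac{\sqrt t}2X_{1/\sqrt t}$, and let $\varphi$ multiply $2k$-forms by $(2\pi\sqrt{-1})^{-k}$. By \cite[Def.~3.22]{BL} and \cite[Def.~2.18]{Z1}, each torsion form is
\[
-\int_0^\infty\Big\{\varphi\str\Big[\frac N2f'(D_t)\Big]-\frac{\chi_1}2-\Big(\frac{n\chi_0}4-\frac{\chi_1}2\Big)f'\Big(\frac{\sqrt{-t}}2\Big)\Big\}\frac{dt}t ,
\]
where $\chi_0$ and $\chi_1$ are the supertraces of $1$ and $N$ on the relevant cohomology. The terms $\chi_0$ cancel in $\DD_R$. Put $\tau=t/4$ and $\widetilde\Theta=\Theta_R-\chi'(1-e^{-\tau})$. Then
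\begin{equation}\label{mellin}
-2(8\pi\sqrt{-1})^k\DD_R^{[2k]}=\int_0^\infty\frac{(1+2\tau\partial_\tau)\widetilde\Theta^{[2k]}}{\tau^{k+1}}\,d\tau
=(2k+1)\int_0^\infty\frac{\widetilde\Theta^{[2k]}}{\tau^{k+1}}\,d\tau .
\end{equation}
The last integral converges absolutely. Insert $\tau^{-k-1}=\frac2{k!}\int_0^\infty\lambda^{2k+1}e^{-\tau\lambda^2}d\lambda$. This gives $\DD_R=\II[\xi_R-\chi'(1+\lambda^2)^{-1}]$, and the finite part of $\int_0^\infty(1+\lambda^2)^{-1}d\lambda/\lambda$ is zero.
\end{proof}

\section{Cylindrical ends and the scattering matrix}\label{s2}

We treat the operators on $\widehat Y$ in \S\ref{s21}. The reflection operator is constructed in \S\ref{s22}, and its limit at zero energy is computed in \S\ref{s23}.

We use the following known facts; see \cite[\S4]{APS} and \cite[\S\S2.3, 3.5]{PZZ}. Every bounded solution of $\Delta s=0$ on $Z_{j,\infty}$ satisfies $Vs=0$ and converges exponentially fast as $v\to\infty$. The limits form the space $\LL_j$. The solutions with limit zero form a space isomorphic to the kernel of $H^\bullet(Z_j,F)\to\HH$. In particular, all these spaces have locally constant dimension on $S$. Note also that $\hat c_j\LL_j=\LL_j^\perp$.

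\subsection{Operators on the cross section}\label{s21}

The operator $A^Y_\lambda=\lambda^2(1+\e N)-(X_\lambda^Y)^2$ has spectrum $\lambda^2+\mathrm{Sp}(\Delta_Y)$. Let $\Pi$ be its spectral projection at $\lambda^2$. From now on $P$ and $\widehat\Pi$ refer to $\widehat Y$. The three projections are smoothing and polynomial in $\lambda$, and $\Pi-\widehat\Pi=\OO(\lambda^2)$. The operator
\[
\iota=\Pi P+(1-\Pi)(1-P)=1+\OO(\lambda)
\]
has reduction $1$ and maps $\mathrm{Im}\,P$ onto $\mathrm{Im}\,\Pi$. This is the identification used in the introduction. By \eqref{ker},
\[
\Pi A^Y_\lambda\Pi=\lambda^2(1+\e N-\omega_\HH^2)P+\OO(\lambda^3).
\]
Hence $\iota^{-1}A_\lambda^Y\iota=\lambda^2q(\lambda)^2$ on $\mathrm{Im}\,P$, where $q$ is polynomial in $\lambda$, $q^\circ=1$, and $q(0)$ is as in Theorem \ref{B}.

Let $\Omega=\{|\arg\lambda|<\pi/4\}\cup\{|\lambda|<\lambda_0\}$, with $\lambda_0<\delta$ small. For $\lambda\in\Omega$, define $Q$ to be $\lambda\iota q\iota^{-1}$ on $\mathrm{Im}\,\Pi$, and the principal square root of $A^Y_\lambda$ on $\Ker\Pi$. For $\re\lambda>0$, it is the principal square root of $A^Y_\lambda$ on the whole space. By \cite{Se}, $Q$ is a pseudodifferential operator of order one, holomorphic in $\lambda$ and smooth along $S$. It commutes with $\sigma_0$ and $\sigma_1$.

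For $v\geqslant1$ and $\lambda\in\Omega$ we have, in each operator norm $H^{-s}\to H^s$,
\begin{equation}\label{decay}
\begin{split}
\|e^{-vQ}\Pi\|&\leqslant C(v+|\lambda|)^me^{-v\re\lambda},\\
\|e^{-vQ}(1-\Pi)\|&\leqslant C(1+|\lambda|)^me^{-v\sqrt{\delta^2+\re\lambda^2}} .
\end{split}
\end{equation}
The first bound holds because $q-1$ is nilpotent. For the second, write the operator as a Cauchy integral of the resolvent of $A^Y_\lambda-\lambda^2$ over $w\in\delta^2+e^{\pm\pi\sqrt{-1}/4}\R_+$. There the resolvent has norm at most $C(1+|\lambda|)^m/|w|$ on each $H^s$, and $\re\sqrt{w+\lambda^2}\geqslant\sqrt{\re(w+\lambda^2)}$. Inserting powers of $w$ gives the gain of regularity. The same contour shows that $Q:H^2\to L^2$ is polynomially bounded in $\lambda$.

\subsection{The reflection operator}\label{s22}

Let $\lambda\in\Omega$ with $\re\lambda>0$. Then $A_\lambda:H^1(\widehat Z_\infty)\to H^{-1}(\widehat Z_\infty)$ is invertible, because its reduction is $\Delta+\lambda^2$. Let $G$ be the inverse. Let $\gamma_v$ be the restriction to $\{v\}\times\widehat Y$, and let $\gamma_v^*$ be the corresponding single layer. The Dirichlet Green function of the half cylinder is
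\[
G_D(v,v')=\big(e^{-|v-v'|Q}-e^{-(v+v')Q}\big)(2Q)^{-1}.
\]
Extend it by zero over $\widehat Z$. Then
\begin{equation}\label{GD}
\begin{split}
G\gamma_{v'}^*&=G\gamma_0^*e^{-v'Q}+G_D(\cdot,v'),\\
\gamma_vGg&=e^{-vQ}\gamma_0Gg+\int_0^\infty G_D(v,v')g(v')\,dv' .
\end{split}
\end{equation}
The first identity is checked by applying $A_\lambda$. The second is the solution of the Dirichlet problem on the half cylinder. With the \emph{reflection operator} $r=2\gamma_0G\gamma_0^*Q-1=r_1\oplus r_2$, we obtain
\begin{equation}\label{kernel}
\gamma_vG\gamma_{v'}^*=\big(e^{-|v-v'|Q}+e^{-vQ}re^{-v'Q}\big)(2Q)^{-1}.
\end{equation}
For $\phi\in\mathrm{Im}\,\Pi$, the section $2G\gamma_0^*Q\phi+1_{v>0}(e^{vQ}-e^{-vQ})\phi$ is annihilated by $A_\lambda$. On the cylinder it equals $e^{vQ}\phi+e^{-vQ}r\phi$. So the scattering matrix of the introduction is
\[
\cC(\lambda)=\cC_1(\lambda)\oplus\cC_2(\lambda)=P\iota^{-1}r\iota P .
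\]
We write $C(\lambda)=C_1(\lambda)\oplus C_2(\lambda)$ for its reduction.

\begin{prop}\label{cont}
If $\lambda_0$ is small enough, $r$ extends holomorphically to $\Omega\setminus\{0\}$, and
\begin{equation}\label{rbound}
\|r\|_{H^2\to L^2}\leqslant C(|\lambda|+|\lambda|^{-1})^m .
\end{equation}
Near $0$ we have $C(\lambda)C(-\lambda)=1$. For $\lambda>0$, $C(\lambda)$ is a self-adjoint contraction.
\end{prop}

\begin{proof}
In the sector, \eqref{rbound} follows from the finite Neumann series for $G$. To pass through $0$, write $A_\lambda=\nabla^*\nabla+B_\lambda$. Here $\nabla$ is a fibrewise unitary connection of product type, and $B_\lambda$ has order one and is tangential on the cylinder. Define $\ft(\lambda):H^1(\widehat Z)\to H^1(\widehat Z)'$ by
\[
\langle\ft(\lambda)s,s'\rangle=\langle\nabla s,\nabla s'\rangle_{\widehat Z}+\langle B_\lambda s,s'\rangle_{\widehat Z}+\langle Q\gamma_0s,\gamma_0s'\rangle_{\widehat Y}.
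\]
This family is holomorphic for $|\lambda|<\lambda_0$. If $\re\lambda>0$, an integration by parts on the cylinder shows that $s=(G\gamma_0^*\phi)|_{\widehat Z}$ solves $\ft(\lambda)s=\gamma_0^*\phi$. It is therefore enough to show that $\lambda^2\ft^\circ(\lambda)^{-1}$ is holomorphic in a fixed disc and smooth along $S$.

Expand $\ft^\circ(\lambda)=\ft_0+\lambda\ft_1+\lambda^2\ft_2+\cdots$. The coefficients are Hermitian, with
\[
\ft_1=\gamma_0^*P\gamma_0,\qquad
\langle\ft_2s,s\rangle=\|s\|^2+\tfrac12\big\|\Delta_Y^{-1/4}(1-P)\gamma_0s\big\|^2 .
\]
By G\aa rding's inequality, $\ft_0$ is Fredholm of index zero. Its kernel consists of the restrictions of the bounded solutions of $\Delta s=0$ on $\widehat Z_\infty$. By the facts recalled above, there is a splitting $H^1(\widehat Z)=\cK_0\oplus\cK_1\oplus\cK_2$, smooth along $S$, with
\[
\cK_1\oplus\cK_2=\Ker\ft_0,\qquad\cK_2=\Ker\ft_0\cap\Ker P\gamma_0 .
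\]
Let $I(\lambda)$ act by $\lambda^{-i}$ on $\cK_i$. Then $\ft^\circ(\lambda)I(\lambda)$ is holomorphic. Its value at $0$ is
\[
(s_0,s_1,s_2)\mapsto\ft_0s_0+\ft_1s_1+\ft_2s_2 .
\]
Suppose that this vanishes. Pairing with $s_2$ gives $s_2=0$. Pairing with $s_1$ then gives $P\gamma_0s_1=0$, so $s_1=0$, and finally $s_0=0$. The index is zero, so $\ft^\circ(\lambda)I(\lambda)$ is invertible at $0$. It is then invertible in a disc, locally uniformly on $S$. This proves the continuation and \eqref{rbound}.

Put $\mathsf k(\lambda)=P\gamma_0\ft^\circ(\lambda)^{-1}\gamma_0^*P$, so that $C(\lambda)=2\lambda\mathsf k(\lambda)-1$. The odd part of $\ft^\circ(\lambda)$ is $\lambda\ft_1$. Hence $\mathsf k(-\lambda)-\mathsf k(\lambda)=2\lambda\mathsf k(\lambda)\mathsf k(-\lambda)$, which says that $C(\lambda)C(-\lambda)=1$.

Finally, let $\lambda>0$, $\phi\in\mathrm{Im}\,P$ and $s=G^\circ\gamma_0^*\phi$. Since $Ps(v)=e^{-\lambda v}P\gamma_0s$,
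\[
\langle\phi,P\gamma_0s\rangle=\|Vs\|^2+\lambda^2\|s\|^2\geqslant\lambda\|P\gamma_0s\|^2 .
\]
So the self-adjoint matrix $B=\frac12(1+C(\lambda))=\lambda P\gamma_0G^\circ\gamma_0^*P$ satisfies $B\geqslant B^2$. Thus $0\leqslant B\leqslant1$.
\end{proof}

\subsection{The scattering matrix at zero energy}\label{s23}

Harmonic $L^2$-forms may give $r$ a pole at $0$. The next result shows that $\cC$ has none.

\begin{prop}\label{zero}
The matrix $\cC_j$ is holomorphic at $0$, and $\cC_j(0)$ is given by \eqref{B1}. Equivalently, $\phi'=\cC_j(0)\phi$ if and only if $s(v)=e^{vq(0)}\phi+e^{-vq(0)}\phi'$ satisfies
\begin{equation}\label{model}
s(0)\in\LL_j,\qquad(\omega_\HH s-\hat c_j\partial_vs)(0)\in\LL_j .
\end{equation}
\end{prop}

\begin{proof}
With $\zeta=\phi+\phi'$, condition \eqref{model} reads
\begin{equation}\label{system}
(1-P_j)\zeta=0,\qquad(1-P_j)\big(\omega_\HH\zeta-\hat c_jq(0)(2\phi-\zeta)\big)=0 .
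\end{equation}
Since $\hat c_j(1-P_j)=P_j\hat c_j$, the second equation is $P_j(q(0)+\hat c_j\omega_\HH)\zeta=2P_jq(0)\phi$. The system therefore has a unique solution $\zeta$, and this solution gives \eqref{B1}.

We next show that
\begin{equation}\label{green}
\|(P-P_j)\gamma_0s\|\leqslant C\|Vs\|_{L^2}\qquad\text{for }s\in H^1(Z_{j,\infty}).
\end{equation}
Given $\hat e\in\LL_j$, let $e$ be a bounded harmonic form with limit $\hat e$. Then $\theta=e-1_{v>0}\hat e$ lies in $L^2$, and $V\theta=\gamma_0^*\hat c_j\hat e$. So $\langle\gamma_0s,\hat c_j\hat e\rangle=-\langle Vs,\theta\rangle$, and \eqref{green} follows.

Now let $0<\lambda\leqslant1$ and $\zeta_\lambda=(1+\cC_j(\lambda))\phi$. Choose $\vartheta\in\mathscr C_c^\infty((1,2))$ with integral $1$. Put
\[
g(v)=2\lambda^{5/2}\vartheta(\lambda v)\,\iota\,q\,e^{\lambda vq}\phi,\qquad w=Gg,\qquad w'=\lambda^{-1}X_\lambda w .
\]
By \eqref{kernel}, $\Pi w(v)=\lambda^{1/2}\iota(e^{\lambda vq}+e^{-\lambda vq}\cC_j(\lambda))\phi$ for $0\leqslant v\leqslant1/\lambda$. Hence
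\begin{equation}\label{data}
\Pi\gamma_0w=\lambda^{1/2}\iota\zeta_\lambda,\qquad\Pi\gamma_0\partial_vw=\lambda^{3/2}\iota q\,(2\phi-\zeta_\lambda).
\end{equation}

The operator $V$ is skew-adjoint and $X_\lambda-V=\OO(\lambda)$ is nilpotent. So $(\lambda\pm X_\lambda)^{-1}=\OO(\lambda^{-1})$ on $L^2$. It follows that $G=\OO(\lambda^{-2})$ and $X_\lambda G=\OO(\lambda^{-1})$. We have $\|g\|=\OO(\lambda^2)$ and $X_\lambda^2w=\lambda^2(1+\e N)w-g$. Thus, in $L^2$,
\[
w,\,w'=\OO(1),\qquad Vw,\,Vw'=\OO(\lambda).
\]
By ellipticity, $w'=\OO(1)$ in $H^1$ and $w=\OO(1)$ in $H^2$. In particular $\gamma_0w$, $\gamma_0\partial_vw$ and $\gamma_0w'$ are bounded. The projection $\widehat\Pi$ commutes with $\hat c_j$ and $X^Y_\lambda$, so \eqref{prod} gives
\[
\widehat\Pi\gamma_0w'=\lambda^{-1}\big(X^Y_\lambda\widehat\Pi\gamma_0w-\hat c_j\widehat\Pi\gamma_0\partial_vw\big).
\]
Use $\widehat\Pi=\Pi+\OO(\lambda^2)=P+\OO(\lambda)$, together with \eqref{ker} and \eqref{data}. We get
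\begin{align*}
P\gamma_0w&=\lambda^{1/2}\zeta_\lambda+\OO(\lambda)(1+|\zeta_\lambda|),\\
P\gamma_0w'&=\lambda^{1/2}\big(\omega_\HH\zeta_\lambda-\hat c_jq(0)(2\phi-\zeta_\lambda)\big)+\OO(\lambda)(1+|\zeta_\lambda|).
\end{align*}
Apply \eqref{green} to $w$ and $w'$. It shows that $\zeta_\lambda$ solves \eqref{system} up to $\OO(\lambda^{1/2})(1+|\zeta_\lambda|)$. Hence $\zeta_\lambda\to\zeta$ as $\lambda\to0^+$.

By Proposition \ref{cont}, $\cC_j$ is meromorphic at $0$. It is therefore holomorphic there, with the stated value. Cauchy's formula shows that it is smooth along $S$.
\end{proof}

\section{An exact trace formula}\label{s3}

We now compute $\xi_R$ for each fixed $R$. Put $\rho=\rho_1\oplus\rho_2=e^{-RQ}re^{-RQ}$. By \eqref{decay} and \eqref{rbound}, $\rho$ is a smoothing operator, holomorphic on $\Omega\setminus\{0\}$, which decays exponentially as $\lambda\to+\infty$.

\begin{thm}\label{trace}
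For $R\geqslant1$ and $\lambda>0$, the operators $1-\sigma_i\rho$ are invertible, and
\begin{equation}\label{tf}
\xi_R(\lambda)=\ell(1-\sigma_0\rho)-\ell(1-\sigma_1\rho)=\Upsilon(\rho_1,\rho_2).
\end{equation}
In particular, $\DD_R=\II[\Upsilon(\rho_1,\rho_2)]$ exactly.
\end{thm}

\begin{proof}
The second equality in \eqref{tf} follows from \eqref{ell} and a triangular factorization of $1-\sigma_0\rho$. We prove the rest in three steps.

\smallskip\noindent\textbf{Step 1.} \emph{The resolvents.}
Let $1_R$ be the characteristic function of $\widehat Z_R$. Put $E=2\cdot1_RG\gamma_R^*Q$ and $E'=\gamma_RG1_R$. For $g\in L^2(\widehat Z_R)$, the section $s=1_RGg+E\phi$ solves $A_\lambda s=g$ in $\widehat Z_R$. By \eqref{GD} and \eqref{kernel}, at $v=R$ we have
\[
s=\phi+(E'g+\rho\phi),\qquad\partial_vs=Q\big(\phi-(E'g+\rho\phi)\big).
\]
So \eqref{bc} holds if and only if $(\sigma_i-\rho)\phi=E'g$.

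With the condition \eqref{bc}, $A_\lambda$ has an inverse $G_i$. If $(\sigma_i-\rho)\phi=0$, it follows that $E\phi=0$, and the boundary values give $\phi=0$. As $\rho$ is compact, $\cM_i=(\sigma_i-\rho)^{-1}$ exists. The difference $\cM_i-\sigma_i$ is smoothing, and
\[
G_0-G_1=E(\cM_0-\cM_1)E' .
\]

\noindent\textbf{Step 2.} \emph{The trace of the regular part.}
From now on every expression is evaluated at $\e=0$. Define operators supported on the cylinder $0\leqslant v\leqslant R$ by
\[
(E_0\phi)(v)=e^{-(R-v)Q}\phi,\qquad E_0'g=(2Q)^{-1}\int_0^Re^{-(R-v)Q}g(v)\,dv .
\]
By \eqref{GD}, $E-E_0$ has a factor $e^{-RQ}$ on the right, and $E'-E'_0$ has one on the left. With $\varsigma=\sigma_0-\sigma_1$, put
\begin{align*}
\Sigma&=G_0-G_1-E_0\varsigma E_0'\\
&=E(\cM_0-\cM_1-\varsigma)E'+(E-E_0)\varsigma E'+E_0\varsigma(E'-E_0').
\end{align*}
Each term factors through a smoothing operator on $\widehat Y$. So $\Sigma$ is of trace class, and
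\[
\lambda^2\str[N\Sigma]=\str\big[(\cM_0-\cM_1)W-\varsigma W_0\big],\qquad W=\lambda^2E'NE,\quad W_0=\lambda^2E_0'NE_0 .
\]

From $Q\dot Q+\dot QQ=\lambda^2N$ we get $\dot Q=\lambda^2\int_0^\infty e^{-vQ}Ne^{-vQ}dv$. Put $J=(2Q)^{-1}\dot Q$. Then $W_0=J-e^{-RQ}Je^{-RQ}$. The operator $U=\sigma_0\sigma_1$ commutes with $Q$ and $N$ and anticommutes with $\varsigma$. Hence $\str[\varsigma(W_0-J)]=0$, and
\begin{equation}\label{t1}
\lambda^2\str[N\Sigma]=\sum_{i=0}^1(-1)^i\str[\cM_iW-\sigma_iJ].
\end{equation}

To compute $W$, let $\mathsf K=\gamma_RG\gamma_R^*=(1+\rho)(2Q)^{-1}$. Then $-\dot{\mathsf K}=\lambda^2\gamma_RGNG\gamma_R^*$. By \eqref{kernel}, the region $v>R$ contributes $\mathsf K\dot Q\mathsf K$ to the right side. Therefore
\[
W=-2(\dot{\mathsf K}+\mathsf K\dot Q\mathsf K)Q=-\dot\rho+(1+\rho)J(1-\rho).
\]
Substituting $\rho=\sigma_i-\cM_i^{-1}$ gives
\[
(1-\rho)\cM_i(1+\rho)-\sigma_i=\rho+(1-\sigma_i)(\cM_i-\sigma_i)(1+\sigma_i).
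\]
Since $J$ commutes with $\sigma_i$, the last term has zero supertrace against $J$. So
\[
\str[\cM_iW-\sigma_iJ]=-\str[\cM_i\dot\rho]+\str[\rho J]=\ell(1-\sigma_i\rho)+\str[\rho J].
\]
The last term cancels in \eqref{t1}. Thus $\lambda^2\str[N\Sigma]=\Upsilon(\rho_1,\rho_2)$.

\smallskip\noindent\textbf{Step 3.} \emph{The singular part does not contribute.}
Let $z=\lambda^2$, so that $\psi_\lambda^{-1}G_i=(\Box_i+z)^{-1}$. The $n$-th derivatives of these resolvents are of trace class, and
\[
\partial_z^n\int_0^\infty e^{-\tau z}\Theta_R(\tau)\,d\tau=\str\big[N\partial_z^n\psi_\lambda^{-1}(G_0-G_1)\big].
\]
The operator $\Sigma$ is analytic in trace norm. Hence $N\partial_z^n\psi_\lambda^{-1}(E_0\varsigma E_0')$ is of trace class as well. It is supported on the cylinder, where conjugation by $U$ changes its sign. So its supertrace is zero.

It follows that $\int_0^\infty e^{-\tau z}\Theta_R\,d\tau-\psi_\lambda^{-1}\str[N\Sigma]$ is a polynomial in $z$. Both terms tend to $0$ as $z\to+\infty$, the second by Step 2. The polynomial is therefore zero, which proves \eqref{tf}.
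\end{proof}

\section{Asymptotics of torsion forms and zeta determinants}\label{s4}

In \S\ref{s41} we remove the non-zero modes from \eqref{tf} and expand what remains. In \S\ref{s42} we evaluate the result when $S$ is a point.

\subsection{A proof of Theorem \ref{A}}\label{s41}

\mbox{}

\noindent\textbf{Step 1.} \emph{The poles of $\Phi$.}
The multiplicity $m_i$ of the eigenvalue $1$ of the unitary matrix $\sigma_iC(0)$ is locally constant on $S$. Indeed, $\sigma_1C(0)$ is an involution, and
\[
m_0=\dim\Ker(1-C_{12})=2\rk(L_1\cap L_2)+2\rk\big(\HH/(L_1+L_2)\big).
\]
We can thus choose $0<\mu_0<\alpha/2$ such that, for $x=0$, the function
\[
\mu\mapsto\det\big(1-e^{-2\mu}\sigma_iC(x\mu)\big)
\]
has no zero in $|\mu|\leqslant2\mu_0$ except one of order $m_i$ at $0$. For small complex $x$, it has $m_i$ zeros in this disc by Rouch\'e's theorem. It vanishes to order at least $m_i$ at $0$, so it has no other zero. Hence $\Phi(\mu,x\mu)$ is holomorphic for $0<|\mu|\leqslant2\mu_0$ and $x$ near $0$.

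\smallskip\noindent\textbf{Step 2.} \emph{The non-zero modes.}
Let $R$ be large. Let $\Gamma_R$ be the union of the circle $|\lambda|=2\mu_0/R$ and the ray $[\mu_0/R,\infty)$. Put $\rho'=\Pi\rho\Pi$. The reduction of $1-\sigma_i\rho'$ is $1-e^{-2R\lambda}\sigma_iC(\lambda)P$. Its inverse is uniformly bounded on the circle by Step 1, and on the ray because $C(\lambda)$ is a contraction. So $(1-\sigma_i\rho')^{-1}$ is bounded on $\Gamma_R$ by a power of $R+|\lambda|$. Write
\[
1-\sigma_i\rho=(1-\sigma_i\rho')(1-\kappa_i),\qquad\kappa_i=(1-\sigma_i\rho')^{-1}\sigma_i(\rho-\rho').
\]
Every block of $\rho-\rho'$ contains a factor $e^{-RQ}(1-\Pi)$. By \eqref{decay} and \eqref{rbound}, the trace norm of $\kappa_i$ is at most
\[
C(R+|\lambda|)^m\exp\big(-R\sqrt{\delta^2+\re\lambda^2}\big).
\]
In particular, $1-\sigma_i\rho$ is invertible along the circle. By Proposition \ref{red} and analytic continuation, \eqref{tf} holds on all of $\Gamma_R$.

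The operator $(1-\sigma_i\rho')^{-1}\sigma_i$ commutes with $\Pi$ and equals $\sigma_i$ on $\Ker\Pi$. Hence
\[
\str[\kappa_i]=\str[\sigma_i(1-\Pi)\rho(1-\Pi)],
\]
which contains two factors $e^{-RQ}(1-\Pi)$. So every term of the series for $\ell(1-\kappa_i)$ contains at least two such factors. By \eqref{ell}, $\ell(1-\sigma_0\rho')-\ell(1-\sigma_1\rho')=\Phi(R\lambda,\lambda)$. We conclude that on $\Gamma_R$
\begin{equation}\label{compare}
\big|\xi_R(\lambda)-\Phi(R\lambda,\lambda)\big|\leqslant C(R+|\lambda|)^m\exp\big(-2R\sqrt{\delta^2+\re\lambda^2}\big).
\end{equation}

\noindent\textbf{Step 3.} \emph{The interval $[0,\mu_0/R]$.}
Consider the Laurent coefficients of order $\leqslant0$ of $\mu\mapsto\Phi(\mu,x\mu)-\chi'$. By Step 1, they are holomorphic in $x$ near $0$. By Proposition \ref{red}, the corresponding coefficients of $\xi_R(\mu/R)-\chi'$ vanish. So \eqref{compare} shows that they are $\OO(e^{-a/x})$ for $x=1/R>0$. They therefore vanish identically. Thus $\Phi(\mu,x\mu)$ is holomorphic for $|\mu|\leqslant2\mu_0$ and $x$ near $0$, and it equals $\chi'$ at $\mu=0$.

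The difference $\xi_R(\lambda)-\Phi(R\lambda,\lambda)$ is now holomorphic in $|\lambda|\leqslant2\mu_0/R$ and vanishes at $0$. By \eqref{compare} and the Schwarz lemma, its integral against $d\lambda/\lambda$ over $[0,\mu_0/R]$ is $\OO(e^{-aR})$. Over $[\mu_0/R,\infty)$ the same bound follows directly from \eqref{compare}, since $a<2\delta$. Together with Proposition \ref{red}, this proves \eqref{A1}.

\smallskip\noindent\textbf{Step 4.} \emph{The expansion.}
The change of variable $\mu=R\lambda$ gives
\[
\II[\lambda\mapsto\Phi(R\lambda,\lambda)]=\chi'\log R+\II[\mu\mapsto\Phi(\mu,\mu/R)].
\]
By Step 3, the contribution of $[0,\mu_0]$ is holomorphic in $1/R$ and can be expanded term by term. For $\mu\geqslant\mu_0$, note that $e^{-2\mu q(\lambda)}$ is $e^{-2\mu}$ times a polynomial in $(\mu,\lambda)$. Propositions \ref{cont} and \ref{zero} give
\[
|\partial_\lambda^i\Phi(\mu,\lambda)|\leqslant C_ie^{-\mu}\quad(0\leqslant\lambda\leqslant\lambda_0/2),\qquad
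|\Phi(\mu,\lambda)|\leqslant C(1+\lambda)^me^{-\mu}\quad(\lambda\geqslant0).
\]
Apply Taylor's formula in $\lambda=\mu/R$ for $\mu\leqslant\lambda_0R/2$. The range $\mu\geqslant\lambda_0R/2$ contributes an exponentially small amount, both to the integral and to each Taylor term. This proves \eqref{A2}. \qed

\subsection{A proof of Theorem \ref{Cthm}}\label{s42}

Apart from the identity $\DD_R=\II[\xi_R]$, we have used only that $N$ acts by a scalar in each degree. Replace $N$ by $(-1)^p$ times the projection onto $p$-forms, and define $\chi'$ by the corresponding supertraces. The difference of the three zeta functions in degree $p$ is then
\[
\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}\widetilde\Theta(\tau)\,d\tau-\chi' .
\]
As in \eqref{mellin}, the logarithm of the left side of \eqref{C1} is $2\II[\xi_R]$. By \S\ref{s41}, it equals $2\II[\Phi(R\lambda,\lambda)]+\OO(e^{-aR})$.

On $p$-forms, $\e$ now just replaces $\lambda$ by $\lambda(1+(-1)^p\e/2)$. Hence $\Phi(R\lambda,\lambda)=\frac\lambda2\partial_\lambda\log\mathsf d(\lambda)$, where
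\[
\mathsf d(\lambda)=\frac{\det\big(1-e^{-4R\lambda}C_2^p(\lambda)C_1^p(\lambda)\big)}{\prod_{j=1}^2\det\big(1-(-1)^je^{-2R\lambda}\eta\,C_j^p(\lambda)\big)} .
\]
By Proposition \ref{cont}, $\mathsf d$ is positive on $(0,\infty)$ and tends to $1$ at infinity. So $2\II[\Phi(R\lambda,\lambda)]$ is the logarithm of the leading Laurent coefficient of $\mathsf d$ at $0$.

If $U$ is unitary and $B_U$ is the compression of $B$ to $\Ker(1-U)$, then
\[
\det\big(1-U+\lambda B+\OO(\lambda^2)\big)=\lambda^{\dim\Ker(1-U)}\big({\det}^*(1-U)\det B_U+\OO(\lambda)\big).
\]
The equation $C_j(\lambda)C_j(-\lambda)=1$ shows that $\sT_j$ commutes with $C_j$. For the numerator of $\mathsf d$ we therefore have
\[
U=C_{12},\qquad B=4RC_{12}+\sT_2C_{12}+C_{12}\sT_1,\qquad B_U=4R+\sT_{12}.
\]
For the denominators, $U=C_{j,\bd}$ and $B=C_{j,\bd}(2R+\sT_j)$, so $B_U=2R+\sT_{j,\bd}$. These compressions are invertible for large $R$, and \eqref{C1} follows.

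For the last assertion, sum the logarithms of \eqref{C1} with the weights $(-1)^pp$ and compare with \eqref{old}. \qed

\section{The constant term and examples}\label{s5}

In \S\ref{s51} we attach a form $\beta$ to any pair of flat subbundles and compute $d\beta$ by means of circle fibrations. In \S\ref{s52} we deduce \eqref{B2} by a deformation argument, of the kind used in \cite[Appendix I]{BL} to characterize finite dimensional torsion forms. The examples are in \S\ref{s53}.

\subsection{A form attached to two flat subbundles}\label{s51}

A \emph{triple} is an ungraded flat bundle $H$ on a manifold, with a Hermitian metric and two flat subbundles $L_1,L_2$. Place $H$ in degree zero. The formulas of Theorem \ref{B} and \eqref{Phi} define $\Phi(\mu,0)$, which is meromorphic in $\mu$. Put
\[
\beta(H,L_1,L_2)=\II[\mu\mapsto\Phi(\mu,0)].
\]
This form is natural under pullback and additive under orthogonal direct sums. It depends smoothly on the connection, the metric and the subbundles, as long as $\rk(L_1\cap L_2)$ is constant. Indeed, the non-zero poles of $\Phi(\mu,0)$ then stay away from $0$, and the finite part can be computed by Cauchy's formula. Let $\EE$ be the sequence \eqref{complex} of the triple.

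\begin{lemma}\label{shift}
We have $\BB_0=\sum_p(-1)^p\beta(\HH^p,L^p_1,L^p_2)$.
\end{lemma}

\begin{proof}
The operators in $\Phi(\mu,0)$ preserve each $\HH^p[du]$. On this space $N$ is $p$ plus the degree in $du$. Since $\Phi$ is linear in $N$, it suffices to show that $\Phi(\mu,0)=0$ when $N$ is replaced by $1$.

In that case $q=q(0)$ commutes with $\hat c_1$ and $\omega_\HH$. The odd operators $X_\pm=\omega_\HH\pm\hat c_1q$ satisfy $X_\pm^2=1+\e$. On the functions $s$ of Proposition \ref{zero}, the operator $\omega_\HH-\hat c_j\partial_v$ has square $1+\e$, so it preserves the condition \eqref{model}. Therefore
\[
\cC_1(0)X_-=X_+\cC_1(0),\qquad\cC_2(0)X_+=X_-\cC_2(0).
\]
Also $\eta X_\pm=X_\mp\eta$. So each of the three operators in \eqref{Ups} commutes with an invertible odd operator. By \eqref{ell}, $\ell$ vanishes on it.
\end{proof}

For a flat bundle $E$ with metric $h^E$, let $f(E)$ be the odd characteristic form of \cite[\S1]{BL}. Its component of degree $2k+1$ is a non-zero constant times $\tr[((h^E)^{-1}\nabla h^E)^{2k+1}]$. It does not change if $h^E$ is multiplied by a constant. For graded bundles we take the alternating sum. By \cite[Thm.~2.22]{BL},
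\begin{equation}\label{dT}
d\TT(\EE)=-f(L_1\cap L_2)+f(L_2)-f(H/L_1)+f\big(H/(L_1+L_2)\big).
\end{equation}
In the transgression formulas \cite[Thm.~3.23]{BL} and \cite[Thm.~2.19]{Z1} for the three analytic torsion forms, the local terms cancel. With the $L^2$-metrics, this gives
\begin{equation}\label{dD}
d\DD_R=-f\big(H^\bullet(Z_R,F)\big)+f\big(H^\bullet(Z_{1,R},Y,F)\big)+f\big(H^\bullet(Z_{2,R},F)\big).
\end{equation}

\begin{lemma}\label{closed}
For every triple, $d\beta=d\TT(\EE)$.
\end{lemma}

\begin{proof}
Suppose first that $H=\C^r\oplus\C^r$ is trivial, that the metric is an orthogonal sum $h'\oplus h''$, and that $L_j$ is the graph of a constant invertible matrix $g_j$. Let $Z$ be a circle, cut at two points into arcs $Z_1$ and $Z_2$. Let $F$ have fibre $\C^r$ at these two points and parallel transport $g_j$ along $Z_j$. On $M=S\times Z$, choose a metric on $F$ equal to $h'$ and $h''$ near the two points. This fibration realizes the triple, and $\BB_0=\beta$.

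We have $H^0(Z_{2,R},F)=L_2$ and $H^0(Z_R,F)=L_1\cap L_2$. Their $L^2$-metrics are $R$ and $2R$ times the induced metrics, plus terms independent of $R$. By Poincar\'e duality, $H^1(Z_{1,R},Y,F)$ and $H^1(Z_R,F)$ are isometric to the duals of $H^0(Z_{1,R},F^*)$ and $H^0(Z_R,F^*)$. After a change of sign at one of the two points, these last spaces are the annihilators of $L_1$ and $L_1+L_2$, and their metrics have the same form. Hence the right side of \eqref{dD} tends to the right side of \eqref{dT}. By Theorem \ref{A}, the left side tends to $d\beta$.

The general assertion is local. So we may assume that $H=\C^r$ with constant subspaces $L_j$. Add a second copy of $\C^r$, with a constant metric and with constant subspaces $L_j'$ of dimension $r-\dim L_j$. This changes neither side. For generic $g\in\mathrm{GL}_{2r}(\C)$, both $g(L_j\oplus L_j')$ are graphs of invertible matrices, so the first case applies. The dimension of their intersection does not depend on $g$, and we may let $g$ tend to $1$.
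\end{proof}

\subsection{A proof of Theorem \ref{B}}\label{s52}

By \S\ref{s21} and Proposition \ref{zero}, only \eqref{B2} remains to be proved. Consider a triple on $S$. By Lemma \ref{closed}, the form $\beta-\TT(\EE)$ is closed. The same lemma on $S\times\R$ shows that its class does not depend on the metric.

Choose a smooth splitting $H=H_{12}\oplus H_1\oplus H_2\oplus H_0$, with $H_{12}=L_1\cap L_2$ and $L_j=H_{12}\oplus H_j$. Choose a metric $h$ for which it is orthogonal. For $t>0$, let $g_t$ act on the four summands by $t^2,t,t,1$. The triple with connection $\nabla$ and metric $h(g_t\cdot,g_t\cdot)$ is isomorphic to the one with connection $g_t\nabla g_t^{-1}$ and metric $h$. As $t\to0$, this connection converges to a flat connection preserving each summand. The forms converge too, and their periods are constant. So we may compute the class in the case of an orthogonal flat splitting.

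In that case $\TT(\EE)=0$, by \cite[Appendix I]{BL}. On each summand $\cC_j(0)=\pm\eta$. Put $y=e^{-2\mu q(0)}$. On $H_{12}$ and $H_0$,
\[
\Phi(\mu,0)=\ell(1-y^2)-\ell(1+y)-\ell(1-y)=0 .
\]
On $H_1$ and $H_2$ we have $\Phi(\mu,0)=\ell(1+y^2)-2\ell(1\pm y)$. Positive powers of $\omega_\HH^2$ have trace zero, so this is the rank times
\[
-\frac\mu2\,\partial_\mu\log\frac{1+e^{-4\mu}}{(1\pm e^{-2\mu})^2}.
\]
For both signs, the fraction has leading coefficient $\frac12$ at $\mu=0$. Hence, for every triple,
\[
\beta\equiv\TT(\EE)+\tfrac12(\rk H_1+\rk H_2)\log2 .
\]

Apply this to $H=\HH^p$, and put $k_p=\rk H_{12}+\rk H_0$. Then $\dim\Ker(1-C^p_{12})=k_p+k_{p-1}$, so $\chi'(C_{12})=-\sum_p(-1)^pk_p$. Therefore
\[
\sum_p(-1)^p(\rk\HH^p-k_p)=\chi(Y)\rk F+\chi'(C_{12}).
\]
Now \eqref{B2} follows from Lemma \ref{shift}. \qed

\subsection{A proof of Proposition \ref{sharp}}\label{s53}

Let $r=k+1$, and let $S$ be the space of pairs $(h_0,h_1)$ of positive Hermitian $r\times r$ matrices. Let $Z$ be a circle cut into two arcs, let $M=S\times Z$, and let $F$ have rank $r$ and holonomy $-1$. Give $F$ the metric $h_0+\vartheta h_1$, where $\vartheta\geqslant0$ has integral $1$ and is supported in $Z_2$ away from the collar.

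Then $H^\bullet(Z,F)=0$. Up to constant factors, the metric on $H^1(Z_{1,R},Y,F)$ is $h_0$ and the metric on $H^0(Z_{2,R},F)$ is $h_0+xh_1$, where $x^{-1}=2R+\mathrm{length}(Z_2)$. By \eqref{dD},
\[
d\DD_R=f(\C^r,h_0+xh_1)-f(\C^r,h_0).
\]
Differentiating at $x=0$ shows that $d\BB_1^{[2k]}$ is a non-zero multiple of
\[
d\tr\big[h_0^{-1}h_1(h_0^{-1}dh_0)^{2k}\big].
\]
At $h_0=1$, the part containing $dh_1$ is $\tr[dh_1(dh_0)^{2k}]$. Evaluate its complexification on the elementary matrix $e_{r1}$ in the direction of $h_1$, and on $e_{12},e_{22},e_{23},\dots,e_{kr},e_{rr}$ in the direction of $h_0$. Only one ordering of these $2k$ matrices has a non-zero product, so the value is $\pm1$. Hence $d\BB_1^{[2k]}\neq0$.

For the last assertion, let $Y=\R/2\pi\mathbb Z$, so that $\delta_Y=1$, and let $F$ be trivial of rank one. Let $Z_j$ be the flat M\"obius band obtained from $[-l_j,l_j]\times Y$ by identifying $(u,y)$ with $(-u,y+\pi)$. On functions of Fourier mode $m$, we have $r_j=(-1)^me^{-2l_jQ}$. Put $x_{j,m}=(-1)^me^{-2|m|(R+l_j)}$. By Theorem \ref{trace} and \S\ref{s42}, the error factor in \eqref{C1} for $p=0$ is exactly
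\[
\prod_{m\neq0}\frac{1-x_{1,m}x_{2,m}}{(1+x_{1,m})(1-x_{2,m})}=1+2\big(e^{-2l_1}-e^{-2l_2}\big)e^{-2R}+\OO(e^{-4R}).
\]
It suffices to take $l_1\neq l_2$. \qed

\end{document}
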